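\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\numberwithin{equation}{section}

\begin{document}
\title[Carleman approximation by automorphisms]{Carleman approximation by automorphisms of $\mathbb C^n$ on totally real manifolds of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

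\begin{abstract}
We prove an Anders\'en--Lempert theorem with Carleman approximation on totally real submanifolds of $\C^n$ of any dimension $s\le n$, for isotopies that move the ends through Lipschitz graphs. Without a condition at infinity the theorem fails for every $1\le s\le n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns approximation by holomorphic automorphisms on non-compact totally real submanifolds of $\C^n$, $n\ge2$, including those of the \emph{maximal} dimension $n$. We write $z=x+iy$ with $x,y\in\R^n$. A smooth map $f:\R^n\to\C^n$ will be called a \emph{graph embedding} if $\re f$ is a diffeomorphism of $\R^n$ and the map $\psi_f:=\im f\circ(\re f)^{-1}$ satisfies $\sup\|d\psi_f\|<1$. When $n=2$ we also require $\psi_f$ to be bounded. For an isotopy of graph embeddings the supremum is taken over the time variable as well. Our main theorem reads as follows.

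\begin{theorem}\label{main}
Let $M\subset\C^n$ be a closed totally real submanifold of dimension $s\le n$, and let $\Omega$ be an open neighborhood of a compact set $K\subset\C^n$. Let
$$
\phi:[0,1]\times(\Omega\cup M)\to\C^n,\qquad \phi_0=\id,
$$
be an isotopy of injective maps, smooth on $[0,1]\times\Omega$ and on $[0,1]\times M$. Assume that
\begin{itemize}
\item[1)] each $\phi_t|_\Omega$ is holomorphic, and each $\phi_t|_M$ is a totally real embedding,
\item[2)] each $\phi_t(K\cup M)$ is polynomially convex, and
\item[3)] there are a compact set $C\subset M$ and an isotopy $\theta_t$ of graph embeddings with $M\setminus C\subset\theta_0(\R^n)$ and $\phi_t=\theta_t\circ\theta_0^{-1}$ on $M\setminus C$.
\end{itemize}
Then $\phi_1$ is Carleman approximable on $K\cup M$ by automorphisms of $\C^n$.
\end{theorem}

If $M=\R^s$ and every $\theta_t$ is the inclusion, 3) says that $\phi_t$ is the identity off a compact part of $\R^s$. For $s<n$ this case is the main theorem of Kutzschebauch and Wold \cite[Theorem 1.1]{KW}; total reality of the images is implicit there and is stated in \cite{FK}. Theorem \ref{main} adds the remaining dimension $s=n$, and in all dimensions it lets the ends move. One consequence is:

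\begin{theorem}\label{graphs}
Every graph embedding $\R^n\to\C^n$ is Carleman approximable by automorphisms of $\C^n$.
\end{theorem}

For approximation by entire \emph{functions} on a totally real manifold, polynomial convexity and bounded E-hulls are all that is needed \cite{MOW}. One would therefore like to replace 3) by properness of the isotopy and uniformly bounded E-hulls. This is impossible. Below, $\B_r$ is the closed ball of radius $r$ about the origin.

\begin{theorem}\label{counter}
Let $1\le s\le n$. There are a smooth isotopy $\phi_t:\R^s\to\C^n$ of totally real embeddings, with $\phi_0$ the inclusion, and a continuous function $\epsilon:[0,\infty)\to(0,\infty)$ such that
\begin{itemize}
\item[1)] $|\phi_t(x)|=|x|$, and $\B_r\cup\phi_t(\R^s)$ is polynomially convex for all $t$ and all $r\ge0$,
\item[2)] no $F\in\Aut\C^n$ satisfies $|F(x)-\phi_1(x)|<\epsilon(|x|)$ for all large $x\in\R^s$, and
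\item[3)] the identity is the only $F\in\Aut\C^n$ with $|F(z)-z|<\epsilon(|z|)$ for all large $z\in\phi_1(\R^s)$.
\end{itemize}
\end{theorem}

So a restriction at infinity is needed on the isotopy, even when $M=\R^s$. It is also needed on $M$, even when the isotopy has compact support. We do not obtain an exact characterization of the admissible ends. In particular, we do not know whether boundedness of $\psi_f$ can be dropped when $n=2$; it is used only for Proposition \ref{density}.

The compact theory is due to Anders\'en--Lempert \cite{AL}, Forstneri\v c--Rosay \cite{FR}, Forstneri\v c \cite{F} and Forstneri\v c--L\o w--\O vrelid \cite{FLO}. The method of \cite{KW} requires linear projections that embed the ends of $M$ as totally real submanifolds of $\C^{n-1}$, which excludes $s=n$. For $s<n$ it also applies to some manifolds that are not covered here \cite[Section 6]{KW}. In dimension $s=n$ the closest result is due to Deng, Huang, Kutzschebauch and Wold \cite{DHKW}: every diffeomorphism of $\R^n$ is a Carleman limit of automorphisms that preserve $\R^n$. They treat other real forms too, and Hamiltonian versions are in \cite{DW,HK}. In those papers the real form is invariant, whereas in Theorem \ref{main} it may be moved in complex directions. Our automorphisms need not preserve $\R^n$.

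In place of shears we use complete vector fields with Gaussian decay along a graph. We combine them with the Gaussian kernel, as used in \cite{BT,MOW}, and with $\dbar$-estimates in thin tubes in the spirit of \cite{HW,FLO}. The induction in Section \ref{sec:graphs} is a two-sided variant of those in \cite{KW,DHKW}. Complete flows with control on unbounded sets also occur in recent work on Oka complements \cite{DGWX}. The rigidity argument behind Theorem \ref{counter} is adapted from Rosay and Rudin \cite{RR}.

\section{Preliminaries}

We put $D_r=\B_r\cap\R^n$, $z\cdot w=\sum z_jw_j$ and $q(z)=z\cdot z$, so that $\re q=|x|^2-|y|^2$. The open $\delta$-neighborhood of a set $S$ is $S(\delta)$. The \emph{track} of a family of sets $S_t$ is $\{(t,z):z\in S_t\}$. Vector fields are identified with maps $\C^n\to\C^n$, and completeness refers to complex time.

\begin{definition}
We write $|f|_{k,z}$ for the sum of the norms of the real derivatives of $f$ of order at most $k$ at $z$. For a map given only on a submanifold $M$, the derivatives are taken along $M$ with respect to a fixed metric. A map $\phi$, smooth on $M$ and holomorphic near $K$, is \emph{Carleman approximable} on $K\cup M$ if for every locally bounded $k:K\cup M\to\mathbb N$ and every continuous $\epsilon>0$ on $K\cup M$ there is an $F\in\Aut\C^n$ with $|F-\phi|_{k(z),z}<\epsilon(z)$ on $K\cup M$.
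\end{definition}

\begin{definition}
The polynomial hull of a compact set $Z$ is denoted by $\widehat Z$. A closed set $S$ is \emph{polynomially convex} if every $S\cap\B_r$ is. It has \emph{bounded E-hulls} if $\bigcup_r\widehat{(S\cup Y)\cap\B_r}\setminus S$ is bounded for every compact $Y$.
\end{definition}

We use the following known facts.
\begin{itemize}
\item[(F1)] If $\omega$ is plurisubharmonic on $\C^n$ and $\vartheta$ is a smooth, compactly supported, $\dbar$-closed $(0,1)$-form, then $\dbar u=\vartheta$ has a solution with
$\int|u|^2e^{-\omega}(1+|z|^2)^{-2}\le\int|\vartheta|^2e^{-\omega}$ \cite[Theorem 4.4.2]{H}.
\item[(F2)] A function that is plurisubharmonic near $\widehat Z$ takes its maximum over $\widehat Z$ on $Z$. A polynomially convex compact set has arbitrarily small polynomially convex compact neighborhoods, and it is the zero set of a continuous plurisubharmonic exhaustion function $v\ge0$ on $\C^n$ \cite[Chapter 1]{S}.
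\item[(F3)] By Rossi's local maximum principle \cite[Chapter 2]{S}, $\widehat Z\cap\B_a$ lies in the hull of $(Z\cap\B_a)\cup(\widehat Z\cap b\B_a)$. Hence $Z$ is polynomially convex if $Z\cap\B_a$ is and $\widehat Z\subset Z\cup\inte\B_a$.
\item[(F4)] (Kallin's lemma \cite[Theorem 1.6.19]{S}.) Let $Z_1,Z_2$ be polynomially convex compact sets and $p$ a polynomial. Suppose that the hulls of $p(Z_1)$ and $p(Z_2)$ meet only at $0$, which is a boundary point of each, and that $p^{-1}(0)\cap(Z_1\cup Z_2)$ is polynomially convex. Then $Z_1\cup Z_2$ is polynomially convex.
\item[(F5)] The squared distance to a totally real submanifold is smooth and strictly plurisubharmonic near it. Locally, a smooth function on an $n$-dimensional totally real submanifold has an extension whose $\dbar$ vanishes to infinite order along the submanifold, and this can be done smoothly in a parameter (use the construction in \cite[Section 4]{HW} and Borel's lemma).
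\end{itemize}

\section{Complete vector fields near a graph}

The next result takes the place of the Anders\'en--Lempert decomposition into shear fields.

\begin{proposition}\label{density}
Let $\Sigma$ be the image of a graph embedding, let $c>0$, and put $\Gamma=\overline{\Sigma(c)}$. An entire vector field $V$ that tends to zero at infinity in $\Gamma$ is a uniform limit on $\Gamma$ of finite sums of complete entire vector fields with the same property.
\end{proposition}

\begin{proof}
Let $\alpha<1$ be a Lipschitz constant of the graph. On $\Gamma$ we have $|y|\le\alpha|x|+O(1)$. So there is an $a_0>0$ with
\begin{equation}\label{cone}
\re q(z-w)\ge a_0|z|^2-O(1),\qquad z\in\Gamma,
\end{equation}
locally uniformly in $w\in\C^n$. Let $\mu$ be a finite $\C^n$-valued measure on $\Gamma$ that annihilates all complete entire fields tending to zero at infinity in $\Gamma$. Write $W\sim0$ if $\mu$ annihilates $W$. Constant multiples of complete fields are complete, so by the Hahn--Banach theorem it suffices to prove that $V\sim0$.

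Let $h(z)=e^{-\lambda q(z-w)}$, where $\lambda>0$ and $w\in\C^n$. We first show that
\begin{equation}\label{gauss}
h\,v\sim0\qquad\text{for all }v\in\C^n .
\end{equation}
By \eqref{cone}, the relations $W\sim0$ below may be differentiated with respect to $w$.

Assume that $n\ge3$. For distinct indices $j,k,l$ let $\nu=e_j\pm ie_k$ and $a=e_l$, and consider the linear field
$$
L(z)=(\nu\cdot z)\,a-(a\cdot z)\,\nu .
$$
It annihilates $q$ and $\nu\cdot z$, and $L(a\cdot z)=\nu\cdot z$. The field $(a\cdot z)L$ is complete (it is an overshear in the sense of \cite{V}): along its trajectories $a\cdot z$ solves a linear equation with constant coefficients, so its flow is an entire time change of the flow of $L$. Since $q$ is a first integral, $e^{-\lambda q}L$ and $e^{-\lambda q}(a\cdot z)L$ are complete as well. Now
$$
e^{-\lambda q}\nu=-\frac{\partial}{\partial z_l}\bigl(e^{-\lambda q}L\bigr)-2\lambda\,e^{-\lambda q}(a\cdot z)L .
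$$
Replace $z$ by $z-w$. Then $\partial/\partial z_l$ becomes $-\partial/\partial w_l$, and we get $h\nu\sim0$. The vectors $\nu$ span $\C^n$, which gives \eqref{gauss}.

Assume that $n=2$, so that $y$ is bounded on $\Gamma$. Write $\nabla^\perp=(\partial_2,-\partial_1)$. The field $\nabla^\perp h$ is complete, being a multiple of the rotation field about $w$ by a first integral. Differentiating in $w$ shows that $\nabla^\perp(ph)\sim0$ for every polynomial $p$. For real $\eta,\xi$ let
$$
J=\exp(\eta e^{i\xi z_2}),\qquad \Theta(z)=(Jz_1,z_2).
$$
The pull-back of $\nabla^\perp h$ by the automorphism $\Theta$ is the complete field $J^{-1}\nabla^\perp(h\circ\Theta)$. For $(\eta,\xi)$ near $0$ we have $\Theta(z)=z+O(|\eta||z|)$ on $\Gamma$. Hence this field and its derivatives in $(\eta,\xi)$ have uniform Gaussian decay on $\Gamma$. Applying $\partial^2/\partial\eta\,\partial\xi$ at the origin, we find that
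$$
\nabla^\perp(z_1z_2\,\partial_1h)-z_2\nabla^\perp h\sim0 .
$$
So $z_2\nabla^\perp h\sim0$, and then $he_1=\nabla^\perp(z_2h)-z_2\nabla^\perp h\sim0$. By symmetry $he_2\sim0$, and \eqref{gauss} follows.

Finally, orient $\Sigma$ by the coordinate $x$ and put
$$
V_\lambda(z)=(\lambda/\pi)^{n/2}\int_\Sigma V(w)\,e^{-\lambda q(z-w)}\,dw_1\wedge\dots\wedge dw_n .
$$
For fixed $\lambda$ the $L^1$-norm of the kernel is bounded for $z\in\Gamma$, so $V_\lambda\sim0$ by \eqref{gauss} and Fubini's theorem. Given $z\in\Gamma$, choose $v$ with $|v|\le c$ and $z\in\Sigma+v$. The translates $\Sigma+\tau v$, $0\le\tau\le1$, lie in $\Gamma$, where $V$ is bounded. By Stokes' theorem we may therefore integrate over $\Sigma+v$ instead of $\Sigma$. There $\re q(z-w)\ge(1-\alpha^2)|\re(z-w)|^2$, so the kernel has $L^1$-norm bounded independently of $z$ and $\lambda$, and it concentrates at $z$ as $\lambda\to\infty$. Its integral is $1$, as one sees by deforming $\Sigma+v$ linearly to $z+\R^n$. Thus $V_\lambda\to V$ pointwise and boundedly on $\Gamma$, and $V\sim0$.
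\end{proof}

\section{Extension and uniform approximation of flows}

In this section $X:[0,1]\times\C^n\to\C^n$ is a smooth time dependent vector field with compact support, and $\Phi_t$ is its flow. We show that $\Phi_1$ can be approximated uniformly near an unbounded set if suitable weights exist.

\begin{proposition}\label{uniform}
Let $\Sigma$ be the image of a graph embedding, let $S$ be a closed set at bounded distance from $\Sigma$, and put $S_t=\Phi_t(S)$. Suppose that there are plurisubharmonic functions $\rho_t\ge0$ on $\C^n$, and positive constants $B,B_m$ independent of $t\in[0,1]$, such that
\begin{itemize}
\item[(a)] $\rho_t$ is bounded on $\Sigma(c)$ for every $c>0$,
\item[(b)] $\rho_t\le B\dist(\cdot,S_t)^2$ on $S_t(1/B)$, and
\item[(c)] $|\dbar X_t|^2\le B_m\rho_t^m$ on $\C^n$ for every $m\ge1$.
\end{itemize}
Then for each $k$ and all sufficiently small $\delta>0$ there is a $G\in\Aut\C^n$ with
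\begin{equation}\label{est}
\begin{aligned}
|G-\Phi_1|_{k,z}&\le\delta^2&&\text{for }z\in S(\delta),\\
|G^{-1}-\Phi_1^{-1}|_{k,z}&\le\delta^2&&\text{for }z\in S_1(\delta).
\end{aligned}
\end{equation}
\end{proposition}

No regularity of $\rho_t$ in $t$ is required.

\begin{proof}
Let $L\ge1$ be a Lipschitz constant for all the maps $\Phi_t\circ\Phi_{t'}^{-1}$, and choose $c$ with $S_t(1)\subset\Sigma(c)$ for all $t$. Implied constants are independent of $t$ and $\delta$.

Apply (F1) to the components of $\dbar X_t$, with $\omega=\delta^{-2}\rho_t-\re q$. We have $\rho_t^me^{-\rho_t/\delta^2}=O(\delta^{2m})$, so by (c) we get $u_t$ with $\dbar u_t=\dbar X_t$ and
$$
\int|u_t|^2\,e^{-\rho_t/\delta^2}\,\frac{e^{\re q}}{(1+|z|^2)^2}=O(\delta^{2m})\qquad\text{for every }m .
$$
By \eqref{cone} the fraction is bounded below on every $\Sigma(c')$. By (a), the entire field $V_t=X_t-u_t$ is then square integrable on every $\Sigma(c')$. It therefore tends to zero at infinity in each of these sets.

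By (b), the $L^2$-norm of $u_t$ on $S_t(5L\delta)$ is $O(\delta^m)$ for every $m$. By (b) and (c), $\dbar X_t$ vanishes to infinite order on $S_t$, so each of its derivatives is $O(\delta^m)$ on $S_t(5L\delta)$. Rescale the interior estimate
$$
|u|_{k,0}\le \mathrm{const}\,\bigl(\|u\|_{L^2(\B_1)}+\|\dbar u\|_{\mathcal C^{k+1}(\B_1)}\bigr)
$$
to balls of radius $\delta$. Only a fixed power of $\delta$ is lost, so for small $\delta$
$$
|V_t-X_t|_{k,z}\le\delta^3,\qquad z\in S_t(4L\delta).
$$

Fix such a $\delta$. Choose a partition $0=t_0<\dots<t_N=1$ so fine that, for $t\in[t_j,t_{j+1}]$, we have $S_t(3L\delta)\subset S_{t_j}(4L\delta)$ and $|X_t-X_{t_j}|_{k,z}\le\delta^3$ everywhere. By Proposition \ref{density} and the Cauchy estimates, $V_{t_j}$ is within $\delta^3$, in $\mathcal C^k$ on $\Sigma(c)$, of a finite sum of complete fields that are bounded on $\Sigma(c+2)$. For $t\in[t_j,t_{j+1})$ let $Y_t$ be this sum. Then
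$$
|Y_t-X_t|_{k,z}\le3\delta^3,\qquad z\in S_t(3L\delta).
$$

Let $\Psi_t$ be the flow of $Y$, and let $z\in S(2\delta)$. As long as $\Psi_t(z)$ stays in $S_t(3L\delta)$, Gronwall's inequality gives $|\Psi_t(z)-\Phi_t(z)|=O(\delta^3)$. Since $\Phi_t(z)\in S_t(2L\delta)$, for small $\delta$ this holds up to $t=1$. The derivatives of $Y_t$ at $\Psi_t(z)$ of order at most $k$ then differ by $O(\delta^3)$ from those of $X_t$ at $\Phi_t(z)$. The variational equations give $|\Psi_1-\Phi_1|_{k,z}=O(\delta^3)$. The same argument applies to the backward flows starting in $S_1(2\delta)$.

On each interval of the partition, replace the flow of $Y$ by the Lie--Trotter product of the flows of its complete summands, with $\ell$ equal steps. This defines $G_\ell\in\Aut\C^n$, and $G_\ell^{-1}$ is such a product for the backward flow. The trajectories considered above stay in $\Sigma(c)$, and the summands have bounded derivatives on $\Sigma(c+1)$. Each step therefore has error $O(\ell^{-2})$, uniformly in the starting point. Hence $G_\ell\to\Psi_1$ uniformly on $S(2\delta)$ and $G_\ell^{-1}\to\Psi_1^{-1}$ uniformly on $S_1(2\delta)$. By the Cauchy estimates $G=G_\ell$ satisfies \eqref{est} for large $\ell$.
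\end{proof}

The fields $X$ will be produced by the following standard correction. We call $X$ \emph{flat} at $(t,z)$ if $\dbar X_t$ vanishes to infinite order at $z$.

\begin{lemma}\label{flat}
Let $N\subset[0,1]\times\C^n$ be a closed set that is locally contained in the track of a smooth family of totally real submanifolds. Let $N'\subset N$ be compact, and assume that $X$ is flat on $N\setminus N'$. Then $X$ can be made flat on $N$ by a change in an arbitrarily small neighborhood of $N'$ that preserves its values on $N$.
\end{lemma}

\begin{proof}
Near a point of $N'$, the set $N$ lies in the track of a family of totally real submanifolds $\Lambda_t$ of dimension $n$. By (F5) there is a local field $X'$ that equals $X$ on this track and is flat along it. Replace $X$ by $X+\beta(X'-X)$, where $\beta$ is a cutoff function equal to $1$ near the given point. The new field is flat on $N$ near that point.

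If $X$ was flat at $(t,z)$ with $z\in\Lambda_t$, then the Taylor series of $X'_t-X_t$ at $z$ is holomorphic and vanishes along $\Lambda_t$. It is therefore zero, so no flatness is lost. Finitely many such steps cover $N'$.
\end{proof}

\section{Carleman approximation of graph embeddings}\label{sec:graphs}

Fix $\alpha\in(0,1)$ and $b>0$. Let $\G$ be the set of graph embeddings $f$ with $\sup\|d\psi_f\|<\alpha$ and $|\psi_f(0)|<b$. For an isotopy in $\G$ the supremum is again taken over $t$ as well. The class is open in the following sense.
\begin{itemize}
\item[$(*)$] If $f\in\G$ and $e\circ(\re f)^{-1}$ is small enough in the uniform $\mathcal C^1$-norm on $\R^n$, then $f+e\in\G$.
\end{itemize}
Indeed, a map of $\R^n$ that is uniformly $\mathcal C^1$-close to the identity is a diffeomorphism, and its inverse is close to the identity too.

We write $\Sigma_f=f(\R^n)$. We say that $f,g\in\G$ \emph{agree over $D_R$} if $f(u)=g(u)$ whenever $|\re f(u)|\le R$. This relation is symmetric, because $\re f$ and $\re g$ are bijections. Put
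$$
R(r)=\frac{2r+b+3}{1-\alpha}.
$$

\begin{theorem}\label{model}
Let $r\ge1$, and let $f,g\in\G$ agree over $D_{R(r)+1}$. Given a locally bounded $k:\R^n\to\mathbb N$, a continuous $\epsilon>0$ on $\R^n$ and a number $\epsilon_0>0$, there is an $F\in\Aut\C^n$ with $|F-\id|<\epsilon_0$ on $\B_{r-1}$ and
$$
|F\circ f-g|_{k(u),u}<\epsilon(u),\qquad u\in\R^n .
$$
\end{theorem}

The proof needs three lemmas. The first one supplies the weights.

\begin{lemma}\label{weight}
Let $f\in\G$, $R=R(r)$ and $P=\{|x|\le R,\ |y|\le2R+b+1\}$. The function
$$
\rho_f(z)=\max\bigl\{0,\ \sup\{-\re q(z-w):w\in\Sigma_f,\ |\re w|\ge R\}\bigr\}
$$
is continuous and plurisubharmonic. Moreover,
\begin{itemize}
\item[(i)] $\rho_f\le2(1-\alpha^2)^{-1}\dist(\cdot,\Sigma_f)^2$, and $\rho_f=0$ on $\B_{r+1}$,
\item[(ii)] $\rho_f(z)\ge|y-\psi_f(x)|^2$ if $|x|\ge R$, and $\rho_f(z)\ge1$ if $|x|\le R$ and $z\notin P$,
\item[(iii)] if $w\in\Sigma_f$ and $|\re w|\ge R$, then $\re q(\cdot-w)>0$ on $(\B_{r+1}\cup\Sigma_f)\setminus\{w\}$.
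\end{itemize}
\end{lemma}

\begin{proof}
Locally in $z$ the supremum is over a compact family of pluriharmonic functions. Put $d=|y-\psi_f(x)|\le\sqrt2\dist(z,\Sigma_f)$ and $\tau=|x-\re w|$. Then
$$
-\re q(z-w)\le(d+\alpha\tau)^2-\tau^2\le d^2/(1-\alpha^2).
$$
For $z\in\B_{r+1}$ and $|\re w|\ge R$ we have
$$
|x-\re w|-|y-\im w|\ge(1-\alpha)|\re w|-2r-2-b\ge1 .
$$
These inequalities give (i) and (iii). For (ii), take $w=x+i\psi_f(x)$ in the first case. In the second case take $w$ with $|\re w|=R$ and $|x-\re w|\le R$; then $|y-\im w|\ge R+1$.
\end{proof}

\begin{lemma}\label{cut}
Let $\theta_t$ be an isotopy in $\G$ and let $\Delta\subset\R^n$ be compact. There is an isotopy $\tilde\theta_t$ in $\G$ with $\tilde\theta_0=\theta_0$ such that $\tilde\theta_t=\theta_t$ on $\Delta$ and $\tilde\theta_t=\theta_0$ outside a fixed compact set. If all $\theta_t$ agree with $\theta_0$ over $D_R$, then so do all $\tilde\theta_t$.
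\end{lemma}

\begin{proof}
Write $h_t=\re\theta_t$ and $\psi_t=\psi_{\theta_t}$, and let $\alpha_0=\sup\|d\psi_t\|<\alpha$. We have $|\psi_t-\psi_0|\le2b+2|x|$. Since $\int^\infty d\tau/(b+\tau)$ diverges, there is a compactly supported smooth $\chi:\R^n\to[0,1]$, equal to $1$ on $\bigcup_th_t(\Delta)$, with
$$
(2b+2|x|)\,|d\chi(x)|\le(\alpha-\alpha_0)/2 .
$$
Then $\tilde\psi_t=\psi_0+\chi(\psi_t-\psi_0)$ satisfies $\|d\tilde\psi_t\|\le(\alpha+\alpha_0)/2$ and $|\tilde\psi_t(0)|<b$. Let $\tilde h_t$ be $h_0$ followed by the flow of $\chi\cdot(\dot h_t\circ h_t^{-1})$. The isotopy $\tilde\theta_t=(\id+i\tilde\psi_t)\circ\tilde h_t$ has the stated properties.
\end{proof}

\begin{lemma}\label{step}
Let $f,g\in\G$ agree over $D_{R(r)+1}$, and let $\Delta\subset\R^n$ be compact. There is a compactly supported diffeomorphism $\Phi_1$ of $\C^n$, equal to the identity on $\B_{r+1}$, with $\Phi_1\circ f\in\G$ and $\Phi_1\circ f=g$ on $\Delta$, for which the conclusion of Proposition \ref{uniform} holds with $S=\B_r\cup\Sigma_f$.
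\end{lemma}

\begin{proof}
Put $R=R(r)$. The diffeomorphism $h=\re g\circ(\re f)^{-1}$ is the identity on $D_{R+1}$. So $h_t(x)=h(tx)/t$, $h_0=\id$, is a smooth family of diffeomorphisms that fix $D_{R+1}$ pointwise. The isotopy
$$
\theta_t=\bigl(\id+i(1-t)\psi_f+it\psi_g\bigr)\circ h_t\circ\re f
$$
joins $f$ to $g$ in $\G$ and agrees with $f$ over $D_{R+1}$. Let $\tilde\theta_t$ be given by Lemma \ref{cut}.

By Lemma \ref{flat}, the velocity field of $\tilde\theta_t$ extends to a field $X$, compactly supported in $\{|x|>R\}$, that is flat along the graphs $\tilde\theta_t(\R^n)$. Its flow satisfies $\Phi_t\circ f=\tilde\theta_t$. Take $\rho_t=\rho_{\tilde\theta_t}$. Conditions (a) and (b) of Proposition \ref{uniform} follow from Lemma \ref{weight}(i). Condition (c) follows from Lemma \ref{weight}(ii), since flatness gives $|\dbar X_t|=O(|y-\psi_{\tilde\theta_t}(x)|^m)$ for every $m$.
\end{proof}

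\emph{Proof of Theorem \ref{model}:}
We move $f$ and $g$ alternately, and we put all errors into a modification of $g$. Let $\eta=\min(\epsilon_0,1)/2$. Starting from $A_0=H_0=\id$, $\gamma_0=g$ and $r_0=r$, we construct $A_j,H_j\in\Aut\C^n$, smooth maps $\gamma_j:\R^n\to\C^n$ and radii $r_j$ with the following properties.
\begin{itemize}
\item[$(1_j)$] The maps $f_j=A_j\circ f$ and $g_j=H_j\circ\gamma_j$ lie in $\G$ and agree over $D_{R(r_j)+1}$.
\item[$(2_j)$] $r_j\ge r_{j-1}+1$, and $A_{j-1}(\B_j)\cup H_{j-1}(\B_j)\subset\B_{r_j-1}$.
\item[$(3_j)$] The pair $(A_j,H_j)$ is $(G_j\circ A_{j-1},H_{j-1})$ for odd $j$ and $(A_{j-1},G_j\circ H_{j-1})$ for even $j$. On $\B_{r_{j-1}}$, each of $|G_j-\id|$, $|A_j^{-1}-A_{j-1}^{-1}|$ and $|H_j^{-1}-H_{j-1}^{-1}|$ is less than $2^{-j}\eta$.
\item[$(4_j)$] $|\gamma_j-\gamma_{j-1}|_{k(u)+j,u}<2^{-j}\epsilon(u)$ for all $u\in\R^n$.
\end{itemize}

Assume $(1_{j-1})$, and choose $r_j$ as in $(2_j)$. Let $\chi$ be a cutoff function on $\R^n$, with compact support $\Delta$, that equals $1$ wherever $|\re f_{j-1}|$ or $|\re g_{j-1}|$ is at most $R(r_j)+2$. Let $k_j=j+\max_\Delta k$. We use Lemma \ref{step} with the radius $r_{j-1}$, the set $\Delta$ and the order $k_j$. Implied constants below do not depend on $\delta$.

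If $j$ is odd, apply the lemma to the pair $(f_{j-1},g_{j-1})$, let $G_j$ be as in \eqref{est}, and put
$$
f_j=G_j\circ f_{j-1},\qquad g_j=g_{j-1}+\chi\,(f_j-g_{j-1}).
$$
Then $g_j-g_{j-1}=\chi\cdot(G_j-\Phi_1)\circ f_{j-1}$ is supported in $\Delta$ and is $O(\delta^2)$ in $\mathcal C^{k_j}$. For small $\delta$, $(*)$ applied to $\Phi_1\circ f_{j-1}$ and to $g_{j-1}$ gives $f_j,g_j\in\G$. Since $H_{j-1}$ is fixed, $\gamma_j=H_{j-1}^{-1}\circ g_j$ satisfies $(4_j)$.

If $j$ is even, apply the lemma to the pair $(g_{j-1},f_{j-1})$, and put
$$
f_j=f_{j-1},\qquad g_j=\Phi_1\circ g_{j-1}+(1-\chi)\cdot(G_j-\Phi_1)\circ g_{j-1}.
$$
Again $g_j\in\G$ for small $\delta$. Off $\Delta$ we have $G_j^{-1}\circ g_j=g_{j-1}$. On $\Delta$ the map $g_j$ is within $O(\delta^2)$ of $\Phi_1\circ g_{j-1}$ in $\mathcal C^{k_j}$. In particular $g_j(\Delta)\subset S_1(\delta)$, and the second estimate in \eqref{est} shows that $G_j^{-1}\circ g_j-g_{j-1}=O(\delta^2)$ in $\mathcal C^{k_j}$. So $\gamma_j=H_{j-1}^{-1}\circ G_j^{-1}\circ g_j$ satisfies $(4_j)$ for small $\delta$.

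In both cases $f_j=g_j$ where $\chi=1$, and one of these two maps is within distance $1$ of its predecessor. This gives $(1_j)$. Both $G_j$ and $G_j^{-1}$ are within $\delta^2$ of the identity on $\B_{r_{j-1}}$, so $(3_j)$ holds for small $\delta$. The induction is complete.

For even $j$ we have $A_j(\B_j)\subset\B_{r_j-1}$. By $(3_l)$ for $l>j$, the maps $A_l$ send $\B_j$ into $\B_{r_j}$ and converge uniformly on $\B_j$. The same holds for $H_l$, using odd $j$. The inverses also converge locally uniformly, so the limits $A$ and $H$ are automorphisms.

By $(4_j)$, the maps $\gamma_j$ converge to a smooth map $\gamma$ with $|\gamma-g|_{k(u),u}<\epsilon(u)$. For fixed $u$ the sequence $f_j(u)$ is bounded, so $f_j(u)=g_j(u)$ for large $j$ by $(1_j)$. Hence $A\circ f=H\circ\gamma$, and $F=H^{-1}\circ A$ satisfies $F\circ f=\gamma$. Finally, $|A-\id|<\eta$ on $\B_{r-1}$ and $|H^{-1}-\id|<\eta$ on $\B_r$, so $|F-\id|<\epsilon_0$ on $\B_{r-1}$.
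\hfill$\square$

\section{Proof of the main theorem}

Choose $\alpha$ and $b$ so that $\theta_t$ is an isotopy in $\G$. Shrink $\Omega$ and choose $r\ge1$ so that $\phi_t(\Omega\cup C)\subset\inte\B_r$ for all $t$. Let $R=R(r)$ and $P$ be as in Lemma \ref{weight}, and fix $R_1$ with $P\subset\inte\B_{R_1-1}$.

\subsection{Plan of proof}
\begin{itemize}
\item[i)] We make the isotopy stationary near infinity, and we attach the end of the graph $\theta_0(\R^n)$ to $M$.
\item[ii)] We extend the velocity field and construct weights from hypothesis 2). Proposition \ref{uniform} then gives a uniform approximation.
\item[iii)] We correct this approximation outside a large ball by Theorem \ref{model}.
\end{itemize}

\subsection{Cutting off the isotopy}
Choose closed balls $\Delta_1,\dots,\Delta_4\subset\R^n$, each in the interior of the next, and a radius $r'>r+2$, such that
\begin{itemize}
\item $|\re\theta_t|>R_1+1$ on $E:=\R^n\setminus\inte\Delta_1$ for all $t$,
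\item $\theta_1(\Delta_2)\subset\B_{r'-2}$, and
\item $|\re\theta_1|>R(r')+2$ outside $\Delta_3$.
\end{itemize}
Let $\tilde\theta_t$ be given by Lemma \ref{cut} with $\Delta=\Delta_4$. Define $\tilde\phi_t=\phi_t$ on $\Omega\cup C$ and $\tilde\phi_t=\tilde\theta_t\circ\theta_0^{-1}$ on $(M\setminus C)\cup\theta_0(E)$.

The bijections $\re\tilde\theta_t$ and $\re\theta_t$ agree on $\Delta_1$, so they map $E$ onto the same set. It follows that $\tilde\phi_t$ is well defined and injective. Put
$$
K_t=\phi_t(K),\quad M_t=\tilde\phi_t(M),\quad \Sigma_t=\tilde\theta_t(\R^n),\quad S=K\cup M\cup\theta_0(E).
$$
The $M_t$ form a smooth family of closed totally real submanifolds, and $S_t:=\tilde\phi_t(S)\subset\B_r\cup\Sigma_t$. The set
\begin{equation}\label{inner}
S_t\cap\B_{R_1+1}=(K_t\cup M_t)\cap\B_{R_1+1}=\phi_t(K\cup M)\cap\B_{R_1+1}
\end{equation}
is polynomially convex by 2).

\subsection{The vector field}
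Let $N$ be the track of $M_t\cup(\Sigma_t\cap\{|x|\ge R\})$. Over $\inte\B_{r+1}$ it equals the track of $M_t$, and outside $\B_r$ it lies in the track of $\Sigma_t$. The velocity fields of $\tilde\phi_t|_M$ and $\tilde\theta_t$ define a compactly supported field on $N$. It agrees with the holomorphic field $\dot\phi_t\circ\phi_t^{-1}$ at points of $\phi_t(\Omega)$.

Fix an open set $\Omega'$ with $K\subset\Omega'\subset\subset\Omega$. A partition of unity and Lemma \ref{flat} give a compactly supported extension $X$ that is flat on $N$ and equals $\dot\phi_t\circ\phi_t^{-1}$ on $\phi_t(\Omega')$. Its flow $\Phi_t$ coincides with $\tilde\phi_t$ on $\Omega'\cup S$.

\subsection{The weights}
Write $\rho^0_t=\rho_{\tilde\theta_t}$ for the function of Lemma \ref{weight}, and put
$$
Y_t=\Sigma_t\cap\{R_1\le|z|\le R_1+1\},\qquad Z_t=(S_t\cap\B_{R_1+1})\cup Y_t .
$$
The set $Z_t$ is polynomially convex. Indeed, $\rho_t^0$ vanishes on $Z_t$ and hence on $\widehat Z_t$. By Lemma \ref{weight}(ii), a point $w\in\widehat Z_t\setminus P$ lies on $\Sigma_t$ and has $|\re w|>R$. By (iii), the function $e^{-q(\cdot-w)}$ peaks at $w$ on $\B_r\cup\Sigma_t\supset Z_t$, so $w\in Z_t$. Now apply (F3) with $a=R_1-1$, using \eqref{inner}.

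By compactness of $[0,1]$, it suffices to construct weights with uniform constants for $t$ near a given $t_0$. We shrink the neighborhood of $t_0$ as needed.

Choose open sets $U'\subset\subset U$ containing $K_{t_0}\cup Y_{t_0}$ such that $U\cap P\subset\phi_t(\Omega')$. Let $\beta\ge0$ be smooth, supported in $U$ and equal to $1$ on $U'$. Put $d_t=\dist(\cdot,M_t)$. The set $Z_{t_0}\setminus U'$ is a compact subset of $M_{t_0}$. By (F5) it has a neighborhood $O$ on which $d_t^2-\eta\beta$ is plurisubharmonic for some fixed $\eta>0$. Shrinking $O$, we may assume that $d_t^2<\eta$ there. The formulas
$$
\sigma_t=0\ \text{ on }U',\qquad \sigma_t=\max(d_t^2-\eta\beta,0)\ \text{ on }O
$$
then define a plurisubharmonic function on $U'\cup O$ with $0\le\sigma_t\le\min(\eta,d_t^2)$.

Let $v$ be as in (F2) for $Z_{t_0}$, scaled so that $\{v\le3\}\subset U'\cup O$. Define a continuous plurisubharmonic function on $\C^n$ by
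$$
\tau_t=\max(\sigma_t,\eta(v-1))\ \text{ on }\{v<3\},\qquad \tau_t=\eta(v-1)\ \text{ on }\{v>2\}.
$$
The tracks of $Z_t$ and $K_t\cup Y_t$ are compact. So there is a $\kappa\in(0,1/4)$ with $Z_t(\kappa)\subset\{v<1\}$ and $(K_t\cup Y_t)(\kappa)\subset U'$. We obtain
\begin{itemize}
\item[(A)] $\tau_t\le d_t^2$ on $Z_t(\kappa)$, and $\tau_t=0$ on $(K_t\cup Y_t)(\kappa)$,
\item[(B)] $\tau_t\ge\min(\eta,d_t^2)$ outside $U$.
\end{itemize}

Consider the shell $R_1+\frac14\le|z|\le R_1+\frac34$. At its points in $\Sigma_t(\kappa)$ we have $\tau_t=0$ by (A). At its other points $\rho_t^0\ge\kappa^2$ by Lemma \ref{weight}(ii). So $\tau_t\le\Lambda\rho^0_t$ on the shell, for a constant $\Lambda\ge1$. The function
$$
\rho_t=\begin{cases}\max(\tau_t,\Lambda\rho_t^0),&|z|<R_1+\frac34,\\ \Lambda\rho_t^0,&|z|>R_1+\frac14,\end{cases}
$$
is therefore well defined and plurisubharmonic.

We check the hypotheses of Proposition \ref{uniform} with $\Sigma=\Sigma_0$. Condition (a) follows from Lemma \ref{weight}(i), since $\Sigma_t=\Sigma_0$ outside a compact set.

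For (b), let $z\in S_t(\kappa)$, and let $p\in S_t\subset\B_r\cup\Sigma_t$ be a nearest point. Lemma \ref{weight}(i) gives $\rho_t^0(z)=O(|z-p|^2)$. If $|z|<R_1+\frac34$, then $p$ lies in the set \eqref{inner}, and (A) gives $\tau_t(z)\le|z-p|^2$.

For (c) there are three regions. On $P\cap U$ the field $X_t$ is holomorphic. On $P\setminus U$ use (B) and flatness along $M_t$. Outside $P$ use Lemma \ref{weight}(ii) and flatness along $\Sigma_t\cap\{|x|\ge R\}$.

Thus, for any prescribed order and all small $\delta$, we have a $G\in\Aut\C^n$ satisfying \eqref{est}.

\subsection{The correction at infinity}
Let $\chi_1$ be a cutoff function equal to $1$ near $\Delta_1$ and supported in $\Delta_2$. Let $\chi_2$ be one equal to $1$ on $\Delta_3$ and supported in $\Delta_4$. Put
$$
e=(1-\chi_1)\cdot(G-\Phi_1)\circ\theta_0,\qquad f=\tilde\theta_1+e,\qquad g=\theta_1+\chi_2e .
$$
The map $e$ is supported in $E$, and $\theta_0(E)\subset S$. So for small $\delta$ we have $f,g\in\G$ by $(*)$. These maps coincide on $\Delta_3$, and hence they agree over $D_{R(r')+1}$. Moreover, $f=G\circ\theta_0$ outside $\Delta_2$. The difference $g-\theta_1$ is supported in $\Delta_4$ and is $O(\delta^2)$ up to the prescribed order.

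On the compact set $Q=K\cup C\cup(M\cap\theta_0(\Delta_2))$ the maps $\Phi_1$ and $\phi_1$ agree, together with their derivatives, and $\phi_1(Q)\subset\B_{r'-2}$. Given the data $k$ and $\epsilon$ of the Carleman approximation, we can therefore fix the order and $\delta$ so that
\begin{itemize}
\item $G$ is within $\epsilon/2$ of $\phi_1$ on $Q$, and $G(Q)\subset\inte\B_{r'-1}$,
\item $g\circ\theta_0^{-1}$ is within $\epsilon/2$ of $\phi_1=\theta_1\circ\theta_0^{-1}$ on $M\setminus Q$,
\end{itemize}
both measured by $|\cdot|_{k(z),z}$.

Theorem \ref{model} now gives $F'\in\Aut\C^n$, arbitrarily close to the identity on $\B_{r'-1}$, such that $F'\circ f$ is arbitrarily close to $g$ in the Carleman sense. Put $F=F'\circ G$. On $Q$ the Cauchy estimates show that $F$ is as close to $G$ as we wish. On $M\setminus Q$ we have $F=F'\circ f\circ\theta_0^{-1}$. So $F$ is the required approximation, and Theorem \ref{main} is proved.
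\hfill$\square$

\medskip

\emph{Proof of Theorem \ref{graphs}:}
Let $f$ be a graph embedding. After precomposing with a linear reflection, we may assume that $h=\re f$ preserves orientation. Then $h$ is joined to the identity by a smooth family $h_t$ of diffeomorphisms: translate so that $h(0)=0$, pass to $dh(0)$ through $h(tx)/t$, and use that $GL_n^+(\R)$ is connected. So $\theta_t=(\id+it\psi_f)\circ h_t$ is an isotopy of graph embeddings from the inclusion to $f$.

Each graph $\theta_t(\R^n)$ is totally real, because $\|t\,d\psi_f\|<1$. It is also polynomially convex. Indeed, if $z$ is not on the graph and $w$ is the point of the graph with $\re w=\re z$, then $|e^{-q(\cdot-w)}|$ is at most $1$ on the graph and exceeds $1$ at $z$. Apply Theorem \ref{main} with $M=\R^n$, $\phi_t=\theta_t$ and $K=\Omega=C=\emptyset$.
\hfill$\square$

\section{Rigid totally real embeddings of $\R^s$}

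The examples in Theorem \ref{counter} are obtained by rotating each sphere in $\R^s$ by a unitary map. The first lemma shows that the speed of the rotation does not affect polynomial convexity.

\begin{lemma}\label{twist}
Let $U:[0,\infty)\to\mathrm U(n)$ be smooth and constant near $0$. Then $x\mapsto U(|x|)x$ is a totally real embedding of $\R^s$. If $M$ is its image, then $\B_r\cup M$ is polynomially convex for all $r\ge0$.
\end{lemma}

\begin{proof}
The map is a restriction of the diffeomorphism $z\mapsto U(|z|)z$ of $\C^n$. The matrix $A=U^{-1}U'$ is skew-Hermitian, so $x\cdot Ax$ is purely imaginary for real $x$. The Jacobian matrix of the map on $\R^n$ at $x\ne0$ is $U(I+|x|^{-1}Axx^T)$. Its determinant is $(1+|x|^{-1}x\cdot Ax)\det U\ne0$, so $M$ is totally real.

Write $M[r,r']=M\cap\{r\le|z|\le r'\}$. We claim that for each $a>0$ there is a $\delta>0$ such that
\begin{equation}\label{collar}
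\B_r\cup M[r,r']\text{ is polynomially convex if } a-\delta\le r\le a\le r'\le a+\delta .
\end{equation}

The compact set $M[a,a]$ lies in $U(a)\R^n$, so it is polynomially convex. It has a polynomially convex compact neighborhood $Y$ near which $d^2=\dist(\cdot,M)^2$ is strictly plurisubharmonic. For small $\delta$ the set $M[r,r']$ lies in $Y$, and so does its hull. Let $\beta\ge0$ be a smooth function with zero set $M[r,r']$. Applying (F2) to $d^2+\eta\beta$ with small $\eta>0$ shows that $M[r,r']$ is polynomially convex.

Now let $p(z)=q(U(r)^{-1}z)-r^2$. It maps $\B_r$ onto the disc $\{|\zeta+r^2|\le r^2\}$. Its zero set in $\B_r$ is the image under $U(r)$ of the sphere of radius $r$ in $\R^n$, which is polynomially convex. If $z=U(\tau)x$ with $|x|=\tau\in[r,r']$, then
$$
p(z)=\tau^2-r^2+2(\tau-r)\,x\cdot A(r)x+O((\tau-r)^2).
$$
For small $\delta$ this gives $\re p(z)\ge r(\tau-r)$ and $|p(z)|=O(\tau-r)$. So $p$ maps $M[r,r']$ into a sector $\{|\im\zeta|\le\mathrm{const}\cdot\re\zeta\}$, and it vanishes there only on $M[r,r]\subset\B_r$. Kallin's lemma (F4) gives \eqref{collar}.

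Fix $T>0$ and put $Z_r=\B_r\cup M[0,T]$ for $0\le r\le T$. Let $a$ be the infimum of those $a'$ for which $Z_r$ is polynomially convex for all $r\in[a',T]$. The set $Z_a$ is polynomially convex, since it is either $\B_T$ or the intersection of the $Z_r$ with $r>a$. Suppose that $a>0$, take $\delta$ from \eqref{collar}, and let $r\in[a-\delta,a]$. Then $\widehat Z_r\subset Z_a\subset Z_r\cup\inte\B_{a+\delta}$, and $Z_r\cap\B_{a+\delta}$ is polynomially convex by \eqref{collar}. By (F3), $Z_r$ is polynomially convex, contrary to the choice of $a$. Hence $a=0$. Since $T$ is arbitrary, the lemma follows.
\end{proof}

The second lemma is a version of \cite[Lemma 4.3]{RR} for injective maps. Put $a_m=2-1/m$.

\begin{lemma}\label{barrier}
For each integer $m\ge1$ there is an $\eta_m\in(0,1]$ with the following property. Let $F:\inte\B_{a_{m+1}}\to\B_{m+1}$ be injective and holomorphic, with $|F(0)|\le m$ and $|\det F'(0)|\ge1/m$. If $F(\B_{a_m})\not\subset\B_m$, then the image of $F$ contains an open ball of radius $\eta_m$ centered on $b\B_m$.
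\end{lemma}

\begin{proof}
Otherwise there are such maps $F_j$ and points $p_j\in\B_{a_m}$ with $|F_j(p_j)|=m$, such that the image of $F_j$ does not contain the ball of radius $1/j$ about $F_j(p_j)$. After passing to a subsequence, $p_j\to p$ and $F_j\to F$ locally uniformly. As $\det F'(0)\ne0$, the limit is injective by Hurwitz's theorem. The images of the $F_j$ then contain a fixed ball about $F(p)$ for large $j$, which is a contradiction.
\end{proof}

\emph{Proof of Theorem \ref{counter}:}
The group $\mathrm U(n)$ is connected and acts transitively on spheres. So there is a smooth path $U$, equal to $I$ on $[0,1/2]$, such that for each $m\ge1$ the arc
$$
\tau\mapsto\tau U(\tau)e_1,\qquad m\le\tau\le m+\eta_m/4,
$$
comes within $\eta_m/2$ of every point of $b\B_m$. In particular, $U(\tau)e_1$ accumulates at every unit vector as $\tau\to\infty$. Put $\phi_t(x)=U(t|x|)x$. Lemma \ref{twist} shows that these are totally real embeddings satisfying 1). Choose a continuous $\epsilon>0$ that tends to $0$ and is at most $\eta_m/2$ on $[m,m+1]$.

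Let $F\in\Aut\C^n$, and assume that for every large $\tau$ there is a point $p_\tau$ with
\begin{equation}\label{hits}
|p_\tau|=\tau,\qquad |F(p_\tau)-\tau U(\tau)e_1|<\epsilon(\tau).
\end{equation}
We claim that $F$ is affine. Fix a large $m$ and put $F_m(z)=F(mz/2)$. We show by downward induction that $F_m(\B_{a_l})\subset\B_l$ for all $l\ge m$. This is clear for large $l$. Suppose that it holds for $l+1$ and fails for $l$. By Lemma \ref{barrier}, $F(\inte\B_m)$ contains a ball of radius $\eta_l$ centered on $b\B_l$. By \eqref{hits}, this ball contains $F(p_\tau)$ for some $\tau\ge l\ge m$, which contradicts the injectivity of $F$. Taking $l=m$ gives $F(\B_{m/2})\subset\B_m$ for all large $m$. So $F$ is affine by Liouville's theorem.

If $F$ were as in 2), then \eqref{hits} would hold with $p_\tau=\tau e_1$. Since $F$ is affine, $U(\tau)e_1$ would have a limit, which is false.

If $F$ is as in 3), then \eqref{hits} holds with $p_\tau=\tau U(\tau)e_1$. Write $F(z)=Az+c$. Then $(A-I)U(\tau)e_1\to0$, so $A=I$. Since $\epsilon(\tau)\to0$, also $c=0$.
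\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AL} E. Anders\'en and L. Lempert, \emph{On the group of holomorphic automorphisms of $\C^n$}, Invent. Math. \textbf{110} (1992), 371--388.

\bibitem{BT} M. S. Baouendi and F. Treves, \emph{A property of the functions and distributions annihilated by a locally integrable system of complex vector fields}, Ann. of Math. \textbf{113} (1981), 387--421.

\bibitem{DHKW} F. Deng, G. Huang, F. Kutzschebauch and E. F. Wold, \emph{Holomorphic approximation for real diffeomorphism groups}, arXiv:2608.12565.

\bibitem{DW} F. Deng and E. F. Wold, \emph{Hamiltonian Carleman approximation and the density property for coadjoint orbits}, Ark. Mat. \textbf{60} (2022), 23--41.

\bibitem{DGWX} Y.-H. Du, B. Guo, P.-C. Wang and S.-Y. Xie, \emph{Oka complements in algebraic tori and their logarithmic covers}, arXiv:2610.15433.

\bibitem{F} F. Forstneri\v c, \emph{Approximation by automorphisms on smooth submanifolds of $\C^n$}, Math. Ann. \textbf{300} (1994), 719--738.

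\bibitem{FK} F. Forstneri\v c and F. Kutzschebauch, \emph{The first thirty years of Anders\'en--Lempert theory}, Anal. Math. \textbf{48} (2022), 489--544.

\bibitem{FLO} F. Forstneri\v c, E. L\o w and N. \O vrelid, \emph{Solving the $d$- and $\dbar$-equations in thin tubes and applications to mappings}, Michigan Math. J. \textbf{49} (2001), 369--416.

\bibitem{FR} F. Forstneri\v c and J.-P. Rosay, \emph{Approximation of biholomorphic mappings by automorphisms of $\C^n$}, Invent. Math. \textbf{112} (1993), 323--349.

\bibitem{H} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{HW} L. H\"ormander and J. Wermer, \emph{Uniform approximation on compact sets in $\C^n$}, Math. Scand. \textbf{23} (1968), 5--21.

\bibitem{HK} G. Huang and F. Kutzschebauch, \emph{Holomorphic approximation for Hamiltonian diffeomorphism groups via the symplectic density property}, arXiv:2610.13718.

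\bibitem{KW} F. Kutzschebauch and E. F. Wold, \emph{Carleman approximation by holomorphic automorphisms of $\C^n$}, J. Reine Angew. Math. \textbf{738} (2018), 131--148; arXiv:1401.2842.

\bibitem{MOW} P. E. Manne, N. \O vrelid and E. F. Wold, \emph{Holomorphic convexity and Carleman approximation by entire functions on Stein manifolds}, Math. Ann. \textbf{351} (2011), 571--585.

\bibitem{RR} J.-P. Rosay and W. Rudin, \emph{Holomorphic maps from $\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem{S} E. L. Stout, \emph{Polynomial convexity}, Progress in Mathematics 261, Birkh\"auser, 2007.

\bibitem{V} D. Varolin, \emph{A general notion of shears, and applications}, Michigan Math. J. \textbf{46} (1999), 533--553.

\end{thebibliography}

\end{document}
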